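\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of Wasserstein contraction\\ for the stochastic Morris-Lecar neuron model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herda, Monmarch\'e and Perthame proved that the stochastic Morris-Lecar model, a degenerate reflected diffusion, contracts the $L^1$-Wasserstein distance exponentially fast for every positive noise intensity. We give a short proof of their theorem, with explicit constants. Two neurons are coupled so that the variance of the difference of their noises vanishes linearly with the difference of their conductances. This coupling needs no regularization, and one explicit function, comparable to the distance between the neurons, decays exponentially on average along it. The argument carries over to weakly interacting networks.
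\end{abstract}

\section{Introduction}

\subsection{The model}

We are concerned with the relaxation to equilibrium of a population of neurons, each described by a voltage $v$ and a conductance $g$ in the spirit of Morris and Lecar \cite{ML}.

Fix $a\geqslant0$, $0<V_L<V_E$, $\gamma,g_L,G_M>0$ and a Lipschitz function $G:[V_L,V_E]\to[0,G_M]$. The model of \cite{HMP} is the kinetic equation
\[
\partial_tf+\partial_v\big[\big(g_L(V_L-v)+g(V_E-v)\big)f\big]+\gamma\,\partial_g\big[(G(v)-g)f\big]=a^2\partial_{gg}f
\]
on $\mathcal X=[V_L,V_E]\times\R_+$, with no flux through the boundary. We work with the underlying process $Z_t=(v_t,g_t)$, which solves
\begin{equation}\label{eq:SDE}
\left\{\begin{array}{rcl}
\dd v_t&=&g_L(V_L-v_t)\,\dd t+g_t(V_E-v_t)\,\dd t,\\[2pt]
\dd g_t&=&\gamma\big(G(v_t)-g_t\big)\,\dd t+\sqrt2\,a\,\dd W_t+\dd L_t.
\end{array}\right.
\end{equation}
Here $W$ is a real Brownian motion. The reflection term $L$ is continuous and non-decreasing, starts from $0$, and increases only when $g_t=0$. Throughout, $K>0$ is a Lipschitz constant of $G$, and
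\[
\Delta=K(V_E-V_L).
\]

When $\Delta<g_L$, the drift alone brings trajectories together. In general the system with $a=0$ may have several equilibria, so contraction must come from the noise, which acts only on $g$. The proof in \cite{HMP} follows the method of mirror couplings \cite{LR} and concave distances \cite{CW,Eberle}, as adapted to degenerate noise in \cite{Zimmer,EGZ}. The mirror coupling is switched off when $|g-g'|$ falls below a small threshold. A cost is assembled from three piecewise defined functions that depend on this threshold, its drift is estimated in five regions, and the threshold is finally sent to zero. Hybrid mirror/synchronous couplings also underlie the recent results \cite[Theorem 7]{Mon} and \cite{HL}.

Our proof rests on the following observation. In a suitably weighted $\ell^1$ distance, the only unfavourable term of the drift is proportional to $y=|g-g'|$. To cancel it by concavity, it is enough that the difference of the two noises has a variance of order $y$. Such a variance is also small enough for $g-g'$ to have no local time at zero. One fixed coupling can therefore be used at all distances, with no threshold and no error term. Large distances are handled by adding $y$ itself to the cost.

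Several ingredients are borrowed. The weighted $\ell^1$ distance is that of \cite{Zimmer,EGZ}. Concave functions with a Gaussian derivative appear in \cite{Eberle,Zimmer,HMP}, and the form \eqref{eq:coupling} of the coupling is taken from \cite{Eberle,HMP}. Adding a term that decays at large distances is in the spirit of \cite{EGZHarris}. Brownian motions whose correlation is a non-smooth function of a distance are familiar from Harris flows \cite{Harris}, and the absence of local time for square-root noise goes back to Yamada and Watanabe \cite{YW}. Our contribution is to use such a noise in place of the regularized mirror coupling, together with the cost \eqref{eq:F}.

\medskip

Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:networks} treats networks.

\subsection{Main results}\label{sec:results}

Let $(P_t)_{t\geqslant0}$ be the semigroup of \eqref{eq:SDE}, so that $\nu P_t$ is the law of $Z_t$ when $Z_0$ has law $\nu$. For $p\geqslant1$, let $\cP_p$ be the set of probability measures on $\mathcal X$ with a finite moment of order $p$. It is equipped with the distance
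\[
\cW_p(\nu,\mu)=\inf\big\{(\E|Z-Z'|^p)^{1/p}:\ Z\sim\nu,\ Z'\sim\mu\big\},
\]
where $|\cdot|$ is the Euclidean norm.

We begin with the easy regime, \cite[Theorem 1]{HMP}, which comes at no extra cost.

\begin{theorem}[Deterministic contraction]\label{thm:sync}
If $\Delta<g_L$, there are explicit constants $C_0,\lambda_0>0$, independent of $a$, such that two solutions of \eqref{eq:SDE} driven by the same Brownian motion almost surely satisfy $|Z_t-Z_t'|\leqslant C_0e^{-\lambda_0t}|Z_0-Z_0'|$ for all $t\geqslant0$.
\end{theorem}

The main result puts no restriction on $\Delta$. For $a>0$, set
\begin{equation}\label{eq:constants}
c=\frac{2\gamma}{g_L},\qquad R=(2+c)\Delta,\qquad k=\frac{c\Delta}{8a^2},\qquad A=1+2e^{kR(R+2)},
\end{equation}
and
\[
\lambda=\frac{\gamma}{3(1+c)A},\qquad C=\sqrt2\,A\max\Big(cK,\frac1{cK}\Big).
\]

\begin{theorem}[Noise-induced contraction]\label{thm:main}
Let $a>0$. For all $\nu,\mu\in\cP_1$ and $t\geqslant0$,
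\begin{equation}\label{eq:main}
\cW_1(\nu P_t,\mu P_t)\leqslant Ce^{-\lambda t}\,\cW_1(\nu,\mu).
\end{equation}
There is a unique invariant probability measure $\mu_\infty$, and all its moments are finite. As $t\to\infty$, $\nu P_t$ converges weakly to $\mu_\infty$ for every probability measure $\nu$ on $\mathcal X$. If $\nu\in\cP_q$ with $q\geqslant1$, then $\cW_q(\nu P_t,\mu_\infty)\to0$.
\end{theorem}

This contains \cite[Theorem 2]{HMP}, where $G$ is positive and $\mathcal C^2$, and where the last assertion is stated for $\nu\in\cP_p$ with $p>q$.

Besides basic stochastic calculus and Skorokhod's existence theorem, stated below, we use three standard facts \cite[Chapter 6]{Villani}. The space $(\cP_1,\cW_1)$ is complete. The distance $\cW_1(\nu,\mu)$ is the supremum of $\nu(\varphi)-\mu(\varphi)$ over $1$-Lipschitz functions $\varphi$. Convergence in $\cW_q$ is equivalent to weak convergence together with convergence of the moment of order $q$.

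\section{Proofs}\label{sec:proofs}

\subsection{The couplings}\label{sec:couplings}

Since the noise is additive, \eqref{eq:SDE} can be solved path by path. Given a continuous path $g\geqslant0$, the first equation is a linear ODE whose solution stays in $[V_L,V_E]$. Two such solutions satisfy
\begin{equation}\label{eq:dv}
\frac{\dd}{\dd t}(v_t-v_t')=-(g_L+g_t)(v_t-v_t')+(V_E-v_t')(g_t-g_t'),
\end{equation}
so $v$ is a Lipschitz function of $g$, for the uniform norm on bounded time intervals. The reflection map $\psi\mapsto(\psi_t+\max_{s\leqslant t}\psi_s^-)_{t\geqslant0}$ is Lipschitz too. Picard iteration and Gr\"onwall's lemma thus give, for each initial point $z$ and each continuous driving path $w$, a unique solution $\Phi(z,w)$. It is continuous in $(z,w)$ and non-anticipating in $w$.

Fix $z,z'\in\mathcal X$. Let $B,B'$ be independent Brownian motions and $\beta$ a continuous adapted process with values in $[0,1]$. With $\alpha=\sqrt{1-\beta^2}$, put
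\begin{equation}\label{eq:coupling}
W_t=\int_0^t(\alpha_s\,\dd B_s+\beta_s\,\dd B_s'),\qquad W_t'=\int_0^t(\alpha_s\,\dd B_s-\beta_s\,\dd B_s').
\end{equation}
Each is a Brownian motion by L\'evy's theorem. Hence $Z=(v,g)=\Phi(z,W)$ and $Z'=(v',g')=\Phi(z',W')$ both solve \eqref{eq:SDE}. We measure their distance by
\[
x_t=K|v_t-v_t'|\in[0,\Delta],\qquad y_t=|g_t-g_t'|.
\]
The \emph{synchronous coupling} is $\beta=0$. The \emph{square-root coupling} is
\begin{equation}\label{eq:beta}
\beta_t=\sqrt{\frac{y_t}{1+y_t}}.
\end{equation}
With this choice, \eqref{eq:coupling} is an equation for $X=(W,W')$ of the form
\[
X_t=\int_0^t\sigma(s,X)\,\dd(B_s,B_s'),
\]
where the matrix $\sigma$ is a bounded, continuous and non-anticipating function on $\R_+\times\mathcal C(\R_+,\R^2)$. Skorokhod's existence theorem \cite[Chapter IV, Theorem 2.2]{IW} says that every equation with such a coefficient, in any dimension, has a solution on some filtered probability space. So the square-root coupling exists. We do not need it to be unique.

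Below, $\dd Y\leqslant\dd Y'$ means that $Y'-Y$ is a non-decreasing process.

\begin{lemma}\label{lem}
For both couplings,
\begin{equation}\label{eq:xy}
\dd x_t\leqslant(\Delta y_t-g_Lx_t)\,\dd t,\qquad \dd y_t\leqslant\gamma(x_t-y_t)\,\dd t+\dd M_t,
\end{equation}
where $M$ is a continuous martingale with $\dd\langle M\rangle_t=8a^2\beta_t^2\,\dd t$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:dv}. For the second, $u=g-g'$ satisfies
\[
\dd u_t=\gamma\big(G(v_t)-G(v_t')-u_t\big)\,\dd t+2\sqrt2\,a\beta_t\,\dd B_t'+\dd L_t-\dd L_t'.
\]
Apply It\^o's formula to $\sqrt{u_t^2+\varepsilon^2}$. Since $\beta_t^2\leqslant|u_t|$, the integrand of the second-order term is at most $4a^2|u_t|\varepsilon^2(u_t^2+\varepsilon^2)^{-3/2}$. This is bounded by $4a^2$ and tends to $0$ with $\varepsilon$, whatever the value of $u_t$. Dominated convergence, for ordinary and stochastic integrals, gives
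\[
\dd y_t=\sgn(u_t)\,\dd u_t,\qquad\text{with }\sgn(0)=0.
\]
The process $L$ increases only when $u_t\leqslant0$, and $L'$ only when $u_t\geqslant0$, so $\sgn(u_t)(\dd L_t-\dd L_t')\leqslant0$. Moreover $|G(v_t)-G(v_t')|\leqslant x_t$. The claim follows with $\dd M_t=2\sqrt2\,a\sgn(u_t)\beta_t\,\dd B_t'$, whose bracket is as stated because $\beta_t=0$ when $u_t=0$.
\end{proof}

\subsection{Synchronous coupling: proof of Theorem~\ref{thm:sync}}

Here $M=0$. Let $c_0=2\gamma/(g_L+\Delta)$ and $\kappa=\gamma(g_L-\Delta)/(g_L+\Delta)>0$. By \eqref{eq:xy},
\[
\dd(y_t+c_0x_t)\leqslant-\kappa(x_t+y_t)\,\dd t\leqslant-\frac{\kappa}{1+c_0}(y_t+c_0x_t)\,\dd t.
\]
The theorem follows, with $\lambda_0=\kappa/(1+c_0)$ and $C_0=\sqrt2\max\big(c_0K,1/(c_0K)\big)$.\qed

\subsection{Square-root coupling: proof of Theorem~\ref{thm:main}}\label{sec:main}

\paragraph{Step 1: contraction.}
We use the coupling \eqref{eq:beta} and the constants \eqref{eq:constants}. Define
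\begin{equation}\label{eq:F}
r_t=y_t+cx_t,\qquad F_t=y_t+h(r_t),\qquad h(r)=2\int_0^re^{k[(1+R)^2-(1+s)^2]}\,\dd s.
\end{equation}
Then $h''(r)=-2k(1+r)h'(r)$. Also $0<h'\leqslant A-1$ on $\R_+$, and $h'\geqslant2$ on $[0,R]$. Since $cx_t\leqslant R$, we have $h(r_t)\geqslant h(cx_t)\geqslant cx_t$, and therefore
\begin{equation}\label{eq:equiv}
r_t\leqslant F_t\leqslant Ar_t\leqslant A(1+c)(x_t+y_t).
\end{equation}

As $cg_L=2\gamma$, Lemma~\ref{lem} gives
\[
\dd r_t\leqslant\big[-\gamma(x_t+y_t)+c\Delta y_t\big]\dd t+\dd M_t.
\]
In It\^o's formula for $h(r_t)$, the second-order term absorbs the contribution of $c\Delta y_t$. Indeed, $r_t\geqslant y_t$ and $8a^2k=c\Delta$, so
\[
\tfrac12h''(r_t)\,\dd\langle M\rangle_t=-8a^2k\,\frac{1+r_t}{1+y_t}\,y_t\,h'(r_t)\,\dd t\leqslant-c\Delta y_t\,h'(r_t)\,\dd t.
\]
Adding the inequality \eqref{eq:xy} for $\dd y_t$, we obtain
\begin{equation}\label{eq:dF}
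\dd F_t\leqslant\gamma\big[x_t-y_t-h'(r_t)(x_t+y_t)\big]\dd t+\big(1+h'(r_t)\big)\dd M_t.
\end{equation}
The bracket is at most $-(x_t+y_t)/3$. If $y_t\geqslant2x_t$, this already holds for $x_t-y_t$. Otherwise $r_t\leqslant(2+c)x_t\leqslant R$, so $h'(r_t)\geqslant2$ and the bracket is at most $-(x_t+y_t)$.

By \eqref{eq:equiv}, it follows that $\dd F_t\leqslant-\lambda F_t\,\dd t+(1+h'(r_t))\,\dd M_t$. Since $h'$ and $\beta$ are bounded, $e^{\lambda t}F_t$ is a supermartingale, and $\E r_t\leqslant Ae^{-\lambda t}r_0$. Finally, the ratio of $r_t$ to $|Z_t-Z_t'|$ lies between $\min(1,cK)$ and $\sqrt2\max(1,cK)$, so
\begin{equation}\label{eq:points}
\E|Z_t-Z_t'|\leqslant Ce^{-\lambda t}|z-z'|.
\end{equation}

\paragraph{Step 2: moments.}
Consider any solution of \eqref{eq:SDE} and let $N_t=\sqrt2\,a\int_0^te^{\gamma s}\,\dd W_s$. Then
\[
\dd(e^{\gamma t}g_t)=\gamma e^{\gamma t}G(v_t)\,\dd t+\dd N_t+e^{\gamma t}\,\dd L_t.
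\]
Let $\tau$ be the last zero of $g$ in $[0,t]$, with $\tau=0$ if there is none. The process $L$ is constant on $[\tau,t]$, and $e^{\gamma\tau}g_\tau\leqslant g_0$. Taking increments over $[\tau,t]$ gives
\begin{equation}\label{eq:moments}
g_t\leqslant g_0+U_t,\qquad U_t=G_M+2e^{-\gamma t}\max_{s\leqslant t}|N_s|.
\end{equation}
The variable $e^{-\gamma t}N_t$ is centred Gaussian with variance at most $a^2/\gamma$. By Doob's inequality, $\sup_t\E U_t^p<\infty$ for all $p\geqslant1$. In particular $\nu\mapsto\nu P_t$ maps $\cP_1$ into itself.

\paragraph{Step 3: conclusion.}
If $\varphi$ is $1$-Lipschitz, then $P_t\varphi$ is $Ce^{-\lambda t}$-Lipschitz by \eqref{eq:points}. The dual formula for $\cW_1$ yields \eqref{eq:main}.

For $T$ large, $P_T$ is thus a strict contraction of the complete space $\cP_1$, and has a unique fixed point $\mu_\infty$ there. Each $\mu_\infty P_t$ is also a fixed point, so $\mu_\infty$ is invariant. By \eqref{eq:main}, $P_t\varphi(z)\to\mu_\infty(\varphi)$ for every $z$ and every bounded Lipschitz $\varphi$. Integrating in $z$, dominated convergence shows that $\nu P_t\to\mu_\infty$ weakly for every probability measure $\nu$. Hence there is no other invariant probability measure.

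For a deterministic initial condition, \eqref{eq:moments} bounds every moment of $Z_t$ uniformly in $t$, so the weak limit $\mu_\infty$ has all its moments finite. If $Z_0\sim\nu\in\cP_q$, then \eqref{eq:moments} shows that $(|Z_t|^q)_{t\geqslant0}$ is uniformly integrable. The moment of order $q$ therefore converges, and $\cW_q(\nu P_t,\mu_\infty)\to0$.\qed

\section{Interacting neuron networks}\label{sec:networks}

The same computation gives a version of \cite[Theorem 3]{HMP}. Consider $n$ neurons $(v^i,g^i)$ driven by independent Brownian motions. Each solves \eqref{eq:SDE} with $G(v^i)$ replaced by $G_i(\bv)\in[0,G_M]$, where $\bv=(v^1,\dots,v^n)$. Assume that, for some $\eta_{ij}\geqslant0$,
\[
|G_i(\bv)-G_i(\bv')|\leqslant K\Big(|v^i-v'^i|+\sum_{j\neq i}\eta_{ij}|v^j-v'^j|\Big),
\]
and set $\eta=\max_j\sum_{i\neq j}\eta_{ij}$. Write $P_t^n$ for the semigroup of the network, and $\cW_{1,\ell_1}$ for the Wasserstein distance of order $1$ built on the $\ell^1$ norm of $\R^{2n}$.

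\begin{theorem}[Contraction for networks]
Let $a>0$ and $3A\eta<1$. For all probability measures $\nu,\mu$ on $\mathcal X^n$ with a finite first moment and all $t\geqslant0$,
\[
\cW_{1,\ell_1}(\nu P_t^n,\mu P_t^n)\leqslant Ce^{-(1-3A\eta)\lambda t}\,\cW_{1,\ell_1}(\nu,\mu).
\]
The constants $A,C,\lambda$ are those of Section~\ref{sec:results} and do not depend on $n$.
\end{theorem}

\begin{proof}
Couple each pair of neurons by \eqref{eq:coupling} and \eqref{eq:beta}, using its own distance $y^i$ and its own independent Brownian motions $(B^i,B'^i)$. The construction of Section~\ref{sec:couplings} applies in dimension $2n$, and both $(W^i)_i$ and $(W'^i)_i$ are $n$-dimensional Brownian motions.

The only change in Lemma~\ref{lem} is an additional drift $\gamma\sum_{j\neq i}\eta_{ij}x^j_t$ in the bound on $\dd y^i_t$. It enters \eqref{eq:dF} multiplied by $1+h'(r^i_t)\leqslant A$. Summing over $i$, the drift of $\sum_iF^i_t$ is at most
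\[
-\gamma\Big(\frac13-A\eta\Big)\sum_i(x^i_t+y^i_t)\leqslant-(1-3A\eta)\lambda\sum_iF^i_t.
\]
We conclude as before from \eqref{eq:equiv}, the bound \eqref{eq:moments} for each neuron, and duality.
\end{proof}

\section{Conclusion}

The contraction estimate uses only the two inequalities \eqref{eq:xy} and the bound $x_t\leqslant\Delta$. Once the variance of the coupling is matched to the unfavourable part of the drift, it reduces to one application of It\^o's formula. We have not tried to optimize the rate, which is exponentially small in $1/a^2$ as $a\to0$, like that of \cite{HMP}. It would be interesting to know whether the square-root coupling also removes the regularization from the arguments for the kinetic Langevin equation in \cite{EGZ,HL}.

\end{document}
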